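\documentclass[12pt]{amsart}
\usepackage{fullpage,url}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Br}{Br}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\bY}{{\mathbf Y}}
\newcommand{\bV}{{\mathbf V}}
\newcommand{\oH}{\overline H}
\newcommand{\oF}{\overline F}
\newcommand{\st}{{\rm st}}
\newcommand{\op}{{\rm op}}
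\newcommand{\cEnd}{{\mathcal E}nd\,}
\newcommand{\cHom}{{\mathcal H}om}

\begin{document}

\title{Del Pezzo surfaces of degree 6 and their analogues in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Corn's description of Del Pezzo surfaces of degree $6$ to Fano varieties of
higher dimension, singular ones included, over an arbitrary base scheme. For
$2\le m<n$ and $(m,n)\ne(2,4)$, flat families of these varieties, of dimension
$(m-1)(n-1)$, are equivalent to pairs of curvilinear covers of degrees $m$ and $n$
together with a torsor. The class is closed under small deformations.
\end{abstract}

\maketitle

The goal of this paper is Theorem \ref{main}, which classifies the flat families of
certain Fano varieties of dimension $(m-1)(n-1)$, over any scheme, by two finite covers
of degrees $m$ and $n$ and a torsor. For $(m,n)=(2,3)$ the varieties are the Del Pezzo
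surfaces of degree $6$ with Du Val singularities. For $m=2$ and an \'etale double cover,
the data take the shape found by Corn \cite[Theorem 5.1]{corn}: a quadratic algebra, a
Severi-Brauer variety over it, and $n$ points, which may now collide. The pair $(2,4)$
is excluded, and the theorem is false for it.

Smooth sextic surfaces over any field were classified by Colliot-Th\'el\`ene, Karpenko
and Merkurjev \cite{ckm} and by Blunk \cite{blunk}. Kuznetsov \cite{kuznetsov} attached
two covers with Brauer classes to a Du Val family, in characteristic other than $2$ and
$3$, and Kresch and Tschinkel \cite{kt} constructed models from such data. In higher
dimension, earlier work treats forms of toric varieties over a field
\cite{vk,duncan}. The closest results are those of Lamarche and Singh, see
\cite{singh}, which in our terms concern \'etale covers of a field with $m=2$ and $n$
odd. We allow both covers to ramify, in every dimension and characteristic. The
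geometric fibres of a family then vary, so the family cannot be obtained by twisting one
fixed variety.

\section{Preliminaries}

We fix integers $2\le m<n$. The letter $S$ denotes an arbitrary scheme, and $k$ an
algebraically closed field of any characteristic.

A finite locally free commutative $\cO_S$-algebra $A$ is {\em curvilinear} if its
geometric fibres are products of algebras $k[t]/(t^r)$. Equivalently, \'etale locally on
$S$ it has the form $\cO_S[t]/(f)$ with $f$ monic. The dual $A^\vee$ is then an
invertible $A$-module. Every \'etale algebra and every algebra of rank $2$ is
curvilinear. We regard $A^\times$ as a smooth group scheme over $S$. For curvilinear
algebras $A$ and $B$ of ranks $m$ and $n$, form the quotient sheaf
$$
T=T_{A,B}=(A\otimes B)^\times/A^\times B^\times .
$$
A {\em triple of degree $(m,n)$} over $S$ consists of such algebras $A$, $B$ and a
$T_{A,B}$-torsor $\tau$. Triples satisfy \'etale descent. An isomorphism between triples
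with trivialized torsors has the form $(\alpha,\beta,z)$, where $\alpha\colon A\to A'$
and $\beta\colon B\to B'$ are isomorphisms and $z\in T(S)$.

We will use the quiver with two vertices, a loop at each, and an arrow from the first to
the second. A representation $W$ of dimension $(m,n)$ consists of vector spaces
$W_1$, $W_2$ of these dimensions, endomorphisms $a$ of $W_1$ and $b$ of $W_2$, and a
linear map $u\colon W_1\to W_2$. No relations are imposed. Over $\Z$, put
$$
\bY=M_m\times M_n\times M_{n\times m},\quad H=GL_m\times GL_n,\quad \oH=H/\Gm,\quad
\chi=(\det W_1)^{-n}\otimes(\det W_2)^{m}.
$$
If $W'\subset W$ is a subrepresentation of dimension $(m',n')$, we write $W''=W/W'$, of
dimension $(m'',n'')$, and $\theta(W')=mn'-nm'$. Recall that $W$ is {\em semistable}
(resp.\ {\em stable}) if $\theta(W')\ge0$ (resp.\ $>0$) whenever $0\ne W'\ne W$. Note that
\begin{equation}\label{two}
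0\ne W'\ne W \text{ and } \theta(W')\le0\quad\Longrightarrow\quad m'n''\ge2 .
\end{equation}
Indeed $m'$ and $n''$ are positive, and $m'=n''=1$ would give $n\ge m(n-1)$.

The next proposition collects the known results on which we rely. A matrix is called
{\em regular} if it has a cyclic vector.

\begin{proposition}\label{known}
(a) The characteristic polynomial $M_r\to{\mathbb A}^r_\Z$ is flat. Its geometric fibres
are normal integral complete intersections of dimension $r^2-r$, and are finite unions
of conjugacy classes. The regular matrices form the open class. If $e$ eigenvalues have
more than one Jordan block, the class has codimension at least $2e$. For $r\ge2$ the
non-regular nilpotent matrices form an irreducible variety.

(b) Consider representations over $k$ of any quiver, of a fixed dimension on which an
additive function $\theta$ vanishes. The semistable ones are the semistable points for
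the corresponding character (in our case, $\chi$). Their GIT quotient is projective over
the affine quotient, and its points are the direct sums of stable representations with
$\theta=0$. The stable locus is a torsor under $(\prod GL)/\Gm$ over an open subset of
the quotient.

(c) If $F$ is a tensor product of copies of $W_1$, $W_2$, their determinants and their
duals, then $H^i(H,\Z[\bY]\otimes F)=0$ for $i>0$.

(d) The ring $\bigoplus_{d\ge0}(\Z[\bY]\otimes\chi^d)^H$ is finitely generated.
\end{proposition}

{\em Proof:} For (a) see \cite[Chapter 4]{humphreys}; an eigenvalue with $r_l$ blocks of
size at least $l$ contributes $\sum_l(r_l^2-r_l)$ to the codimension. Part (b) is due to
King \cite{king}; see also \cite{bdfhmt}. In (c) the graded pieces have good filtrations,
by the Cauchy formula and the theorem on tensor products, so they are acyclic
\cite[II.4 and II.B]{jantzen}. Part (d) is a case of \cite{seshadri}. $\blacksquare$

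\section{From algebras to varieties: the construction}

Let $A$ and $B$ be curvilinear of ranks $m$ and $n$ over $S$. Let $Y(A,B)$ be the scheme
of all $(\rho_1,\rho_2,u)$, where $u\in M_{n\times m}$, and $\rho_1\colon A\to M_m$ and
$\rho_2\colon B\to M_n$ are algebra homomorphisms such that $\det\rho_1$ and
$\det\rho_2$ are the norm forms of $A$ and $B$. Define
$$
V(A,B)=\Proj\bigoplus_{d\ge0}\big(\cO_{Y(A,B)}\otimes\chi^d\big)^H .
$$
A variety over $k$ has {\em type $(m,n)$} if it is isomorphic to some $V(A,B)$. A
{\em family of type $(m,n)$} is a flat proper morphism of finite presentation whose
geometric fibres have type $(m,n)$.

For example, $V(k^m,k^n)$ is the GIT quotient of $M_{n\times m}$ by the diagonal torus
of $H$. This toric variety is known as a Klyachko variety; see \cite[\S9]{lemire}. For
$m=2$ its fan has the rays $\pm e_1,\dots,\pm e_n$ in $\Z^n/\Z(1,\dots,1)$, so it is the
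anticanonical model of the blowup of $\PP^{n-1}$ at $n$ general points. For odd $n$ it is
the generalized Del Pezzo variety of \cite{vk}, and for $n=3$ it is the smooth surface of
degree $6$.

If $A=\cO_S[t]/(f)$ and $B=\cO_S[t]/(g)$, then $Y(A,B)$ is the scheme of $(a,b,u)$ for
which $a$ and $b$ have characteristic polynomials $f$ and $g$. This follows from
Cayley-Hamilton and the identity $\det p(a)={\rm Res}(f,p)$. So in the {\em universal
case}, where the base ring is the polynomial ring $\Lambda$ over $\Z$ in the coefficients
of $f$ and $g$, we have $Y(A,B)=\bY$. Where $a$ and $b$ are regular, the modules $W_1$
and $W_2$ are \'etale locally isomorphic to $A^\vee$ and $B$. The regular locus is
therefore
\begin{equation}\label{reg}
H\times^{A^\times\times B^\times}(A\otimes B),\qquad A\otimes B=\Hom(A^\vee,B).
\end{equation}

We call $\cO$, $\cEnd W_1$, $\cEnd W_2$ and $\cHom(W_1,W_2)$ the {\em universal
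bundles}. They come from representations of $\oH$.

\begin{lemma}\label{cov}
For $F$ as in Proposition \ref{known}(c), the module $(\Z[\bY]\otimes F)^H$ is flat over
$\Lambda$. Its formation, and the vanishing of higher cohomology, are preserved by every
base change $\Lambda\to R$. For the four universal bundles it equals $\Lambda$, $A$, $B$
and $(A\otimes B)u$ respectively.
\end{lemma}

{\em Proof:} The Hochschild complex is a right resolution of this module by flat
$\Lambda$-modules. As $\Lambda$ has finite global dimension, all its modules of cocycles
are flat. This proves the first two assertions.

By \eqref{reg}, an invariant section restricts injectively to an
$(A^\times\times B^\times)$-equivariant polynomial map on $A\otimes B$. The scalars force
this map to be constant for the first three bundles, and linear for the fourth. It
remains to note that the endomorphisms of an invertible module over $A$, $B$ or
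$A\otimes B$ are the multiplications by elements of that ring. $\blacksquare$

\smallskip

Over $k$, let $I$ and $J$ be the sets of points of $\Spec A$ and $\Spec B$. On $Y(A,B)$ we
have the equivariant sheaves $C_i=W_1\otimes_Ak(i)$ and $D_j=W_2\otimes_Bk(j)$. Each is
invertible exactly where the corresponding eigenvalue has a single Jordan block.

\begin{proposition}\label{basic}
Write $V=V(A,B)$ and $Y=Y(A,B)$.

(i) $V$ is flat, proper and finitely presented over $S$, and its formation commutes with
base change. The stable locus $Y^\st$ is an $\oH$-torsor over an open subscheme $V^\st$.

(ii) $T$ acts on the graded algebra defining $V$, and $V^\st$ contains a natural open
orbit isomorphic to $T$.

(iii) Over $k$, the variety $V$ is normal of dimension $(m-1)(n-1)$, and a multiple of
$-K_V$ is an ample Cartier divisor.

(iv) Over $k$, the set $V\setminus V^\st$ has codimension at least $3$, and at least $5$
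if $(m,n)\ne(2,4)$.

(v) Over $k$, the group $\Cl V$ is the character group of
$G=(A^\times\times B^\times)/\Gm$, so it is torsion-free. The indecomposable effective
classes are the classes $e_{ij}$ of $\cHom(C_i,D_j)$, for $(i,j)\in I\times J$.
\end{proposition}

Here and below the empty set has infinite codimension.

{\em Proof:} The first sentence of (i) reduces to the universal case, where it follows
from Lemma \ref{cov} and Proposition \ref{known}(d). The second holds on geometric fibres
by Proposition \ref{known}(b), and then over $S$ by the fibrewise criteria for flatness
and for isomorphisms.

The group $(A\otimes B)^\times$ acts on $Y$ by $u\mapsto zu$, where
$(x\otimes y)u=\rho_2(y)u\rho_1(x)$, and this commutes with $H$. For $z=x\otimes y$ the
action agrees at each point with that of $(\rho_1(x)^{-1},\rho_2(y))\in H$. Hence a
semi-invariant $s$ of degree $d$ satisfies $s(zu)=N(z)^ds(u)$ for such $z$, where $N$ is
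the norm of $A\otimes B$. So $s\mapsto N(z)^{-d}s(zu)$ defines an action of $T$.

Over $k$, the modules $A^\vee$ and $B$ have finitely many submodules. The non-stable
locus in $A\otimes B$ is thus a finite union of ideals
$\{u:u(W_1')\subset W_2'\}$, each of codimension $m'n''\ge2$ by \eqref{two}. In particular
units are stable, and \eqref{reg} gives (ii). It also gives the dimension of $V$, which
is normal and integral because $Y$ is.

A point outside $V^\st$ is a sum of at least two stable representations, of dimensions
$(m_l,n_l)$ proportional to $(m,n)$. There are finitely many choices for their
characteristic polynomials, so such points depend on at most $\sum(m_l-1)(n_l-1)$
parameters. This bound increases when two summands are merged. For two summands it is
$\dim V-(2m'n''-1)$. Since $n''>m''\ge1$ and $m'n''=m''n'$, the equality $m'n''=2$ forces
both summands to have dimension $(1,2)$. This proves (iv).

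The image $V^\circ$ of the regular stable locus is $(A\otimes B)^\st/G$. It is smooth, and
its complement in $V$ has codimension at least $2$. The variety $(A\otimes B)^\st$ has
trivial Picard group and only constant units, so $\Cl V=\Pic V^\circ$ is the character
group of $G$. The sections of a class are the semi-invariant polynomials on $A\otimes B$
with that character. Under the maximal torus of $G$ the linear forms have the characters
$e_{ij}$, so every effective class is a sum of these. Each $e_{ij}$ has degree one in
$u$, and has as a section the residue map at $(i,j)$. This proves (v). Finally, $G$ is
commutative, so $-K_V$ is the character $\det(A\otimes B)=\chi$. This completes (iii).
$\blacksquare$

\smallskip

By (ii) we can twist the graded algebra by a $T$-torsor $\tau$. The result is a family
$V(A,B,\tau)$ of type $(m,n)$, which contains $\tau$ as an open subscheme and is
functorial in the triple.

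By (i), a morphism from an $S$-scheme to $V^\st$ is the same as an isomorphism class of
the following data: an $\oH$-torsor, homomorphisms $A\to\cEnd W_1$ and $B\to\cEnd W_2$
satisfying the norm condition, and an everywhere stable section $u$ of $\cHom(W_1,W_2)$.
The bundles here are those associated with the torsor. The bundles $W_1$ and $W_2$
themselves live on the $\Gm$-gerbe $[Y^\st/H]$ over $V^\st$.

\section{Cohomology of the universal bundles}

We will read off $A$ and $B$ from $V$ by means of the following calculation. It uses
Teleman's weight argument \cite{teleman}, which was applied to universal bundles on quiver
moduli in characteristic $0$ in \cite{bbfpr}. We give the argument in full, since we need
all characteristics and must allow strictly semistable points.

\begin{proposition}\label{coh}
Let $V=V(A,B)$ over $k$, and let $\Omega\subset V^\st$ be an open set whose complement in
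$V$ has codimension at least $c\ge2$. For the four universal bundles $F$, the space
$H^0(\Omega,F)$ is $k$, $A$, $B$ and $(A\otimes B)u$ respectively, and $H^i(\Omega,F)=0$
for $1\le i\le c-2$.
\end{proposition}

{\em Proof:} In this proof $\bY$ and $\Lambda$ are taken over $k$, and $\bV$ is the
universal variety over $\Lambda$, of which $V$ is a fibre. We write $H^*_H$ for
equivariant sheaf cohomology. The invariant sections of $F$ form a sheaf $\oF$ on $\bV$.
If $s$ is a semi-invariant of positive degree, let $\bY_s$ and $\bV_s$ be the affine open
sets where $s\ne0$. Passing to a direct limit, we see that the flatness and vanishing in
Lemma \ref{cov} hold on $\bY_s$. In particular $\oF$ is flat over $\Lambda$, and
$H^*(\bV,\oF)=H^*_H(\bY^{\rm ss},F)$.

For given $(m',n')$, split $W_1$ and $W_2$ into coordinate subspaces $W_r'\oplus W_r''$.
Let $\lambda\colon\Gm\to H$ act with weight $1$ on the $W_r'$ and $0$ on the $W_r''$, and let
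$\Pi\subset H$ be the stabilizer of the $W_r'$.

\begin{lemma}\label{weights}
Let $X$ be a smooth $H$-variety and $X_+$ a smooth $\Pi$-stable subvariety. Suppose that
$X_+$ is a vector bundle over its $\lambda$-fixed locus $X_0$, with $\lambda$ acting by
scalar multiplication. Suppose that $H\times^\Pi X_+\to X$ is a closed immersion, with
image $Z$ of codimension $e$, and that the normal bundle $\mathcal N$ has weight $-1$
along $X_0$. If $\mathcal F$ is an equivariant vector bundle whose weights along $X_0$ are
less than $e$, then $H^*_H(X,{\mathcal F})=H^*_H(X\setminus Z,{\mathcal F})$.
\end{lemma}

{\em Proof of lemma:} The only local cohomology sheaf of $\mathcal F$ along $Z$ is in
degree $e$. It has an exhaustive increasing filtration with quotients
${\mathcal N}_r=(\Sym^r{\mathcal N}^\vee)^\vee\otimes\det{\mathcal N}\otimes{\mathcal F}$.
So it suffices to show that $H^*_H(Z,{\mathcal N}_r)=H^*_\Pi(X_+,{\mathcal N}_r)$ vanishes.
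The weights of ${\mathcal N}_r$ along $X_0$ are negative, and functions on the fibres of
$X_+\to X_0$ have weights at most $0$. Using an affine cover of $X_0$, we find that
$H^*(X_+,{\mathcal N}_r)$ has negative weights. Functions on the unipotent radical of $\Pi$
also have weights at most $0$, so the weights stay negative after taking its cohomology.
Since $\lambda$ is central in the Levi factor, the cohomology of $\Pi$ vanishes. $\Box$

\smallskip

We first compute $H^*(\bV,\oF)$. Order the nonzero dimension vectors by the slope
$m'/(m'+n')$, and then by $m'+n'$. Take one with $\theta<0$, and let $X\subset\bY$ be the
open set of representations with no subrepresentation of greater dimension vector. Let
$X_+\subset X$ consist of those for which the coordinate subspaces form a
subrepresentation $W'$.

A block triangular representation lies in $X$ exactly when $W'$ is slope semistable and
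every nonzero subrepresentation of $W''$ has smaller slope than $W'$. This condition
involves only the diagonal blocks, so $X_+$ is a vector bundle over $X_0$. It also implies
that $W'$ is the only subrepresentation of its dimension, and that $\Hom(W',W'')=0$. Thus
the proper map $H\times^\Pi X_+\to X$ is injective and unramified, hence a closed
immersion. Its normal bundle is a quotient of the lower off-diagonal blocks, so it has
weight $-1$. Its rank is $m'n''\ge2$, while $F$ has weights at most $1$. Removing these
strata in decreasing order, Lemma \ref{weights} gives $H^*(\bV,\oF)=H^*_H(\bY,F)$. By Lemma
\ref{cov} this is a free $\Lambda$-module in degree $0$. By base change, $\oF|_V$ has the
stated global sections and no higher cohomology.

Next we show that $\oF$ is a maximal Cohen-Macaulay sheaf. We use a framed moduli space,
as in \cite{er}. Consider pairs $(W,\ell)$, where $W$ is semistable and $\ell\subset W_1$ is
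a line lying in no proper subrepresentation with $\theta=0$. To construct their moduli
space, add to the quiver a vertex of dimension $1$ with an arrow to the first vertex. Use
the function $\nu\theta+m'-md_0$, where $\nu>m$ and $d_0$ is the dimension at the new vertex.
The semistable representations are then stable, and are precisely our pairs. By
Proposition \ref{known}(b) the pairs form an $\oH$-torsor over a smooth variety $\bV'$, with
a projective morphism $p\colon\bV'\to\bV$. We have $\dim\bV'=\dim\bV+m-1$, and
$\omega_{\bV'}$ corresponds to the equivariant bundle
$\omega=\chi^{-1}\otimes\omega_{\PP(W_1)}$.

For $(W,\ell)\in\bY_s\times\PP(W_1)$ there is a smallest subrepresentation with $\theta=0$
containing $\ell$. Take $(m',n')$ with $\theta=0$ and $0<m'<m$. Let $X$ be the open set where
this subrepresentation has dimension at least $(m',n')$, and let $X_+$ be the locus where
it is the coordinate subspace $W'$. As $\chi\circ\lambda$ is trivial, the value of $s$ on a
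block triangular representation depends only on its diagonal blocks. So $X_+$ is a vector
bundle over $X_0$. The proper map $H\times^\Pi X_+\to X$ is injective by minimality. It is
unramified as well: if a homomorphism $W'\to W''$ kills $\ell$, then its kernel has
$\theta=0$ and contains $\ell$, so it is zero. The normal bundle is a quotient of the sum
of the lower blocks and $\Hom(\ell,W_1'')$. It has weight $-1$ and rank $m'n''+m''$.

Along $X_0$ the bundle $\omega$ has weight $m''$. Hence $F$ and $F^\vee\otimes\omega$ both
have weights at most $1+m''<m'n''+m''$. By Lemma \ref{weights}, their cohomology on
$p^{-1}(\bV_s)$ is their equivariant cohomology on $\bY_s\times\PP(W_1)$. Therefore
$$
H^i(p^{-1}\bV_s,F)=H^i_H(\bY_s,F),\qquad
H^i(p^{-1}\bV_s,F^\vee\otimes\omega)=H_H^{i-m+1}(\bY_s,F^\vee\otimes\chi^{-1}).
$$
So $Rp_*F=\oF$, and $Rp_*(F^\vee\otimes\omega)$ is concentrated in degree $m-1$. By
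Grothendieck duality, the dual of $\oF$ with respect to the dualizing complex is
concentrated in degree $-\dim\bV$. This says that $\oF$ is maximal Cohen-Macaulay.

By flatness over $\Lambda$ the same holds for $\oF|_V$. Its local cohomology along
$V\setminus\Omega$ thus vanishes in degrees below $c$, and
$H^i(\Omega,F)=H^i(V,\oF|_V)$ for $i\le c-2$. $\blacksquare$

\smallskip

The adjoint bundle of the torsor $Y^\st\to V^\st$ is
${\rm ad}=(\cEnd W_1\oplus\cEnd W_2)/\cO$. Taking $c=5$, we obtain
\begin{equation}\label{ad}
H^1(V^\st,{\rm ad})=H^2(V^\st,{\rm ad})=0\qquad\text{if }(m,n)\ne(2,4).
\end{equation}

\section{Isomorphisms between varieties of type $(m,n)$}

By a {\em test ring} we mean an Artinian local ring with algebraically closed residue
field.

\begin{theorem}\label{isom}
Let $R$ be a test ring with residue field $k$. If $(m,n)=(2,4)$, assume that $R=k$. Then
every $R$-isomorphism $\varphi\colon V(A,B)\to V(A',B')$ is induced by a unique
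$(\alpha,\beta,z)$.
\end{theorem}

{\em Proof:} Suppose first that $R=k$. Identify the two varieties by $\varphi$, and call
the result $V$. In this proof a prime marks an object coming from $(A',B')$. The main
step is the lemma below. Its last paragraph adapts the use of iterated self-extensions of
divisorial sheaves in \cite{kawamata,kks}.

\begin{lemma}\label{torsors}
The two $\oH$-torsors are isomorphic over an open set $\Omega$, contained in both stable
loci, whose complement has codimension at least $3$.
\end{lemma}

{\em Proof of lemma:} Replacing $(W_1',W_2',u')$ by its transpose
$(W_2'^\vee,W_1'^\vee,{}^tu')$ identifies $V(A',B')$ with $V(B',A')$. We allow this
interchange for the moment; the facts used below are symmetric under it.

By Proposition \ref{basic}(v), the sets $\{e_{ij}\}$ and $\{e'_{ij}\}$ coincide. They are
the vertices of a product of two simplices, in which two vertices are adjacent when they
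share an index. This graph determines its rows and columns up to interchange. So we may
assume that $I=I'$, $J=J'$ and $e_{ij}=e'_{ij}$.

We claim that $W_2$ is flat over $B$, and that each $D_j$ is reflexive. Consider the
universal algebra $k[c_1,\dots,c_n][t]/(t^n+c_1t^{n-1}+\dots+c_n)$, which is regular of
dimension $n$. Over its tensor product with $k[M_n]$, taken over $k[c_1,\dots,c_n]$, the
module $k[M_n]^n$ is finite and Cohen-Macaulay of dimension $n^2$. The fibres over the
universal algebra have dimension $n^2-n$. So regular parameters of that algebra form a
regular sequence on the module, which is therefore flat with maximal Cohen-Macaulay
fibres. Since $Y$ is normal, the claim follows. The same applies to $W_1$ and the $C_i$.

Let $x\in V$ be a point of codimension $2$; it lies in both stable loci. If
$x\in V^\circ$, all the $e_{ij}$ are Cartier at $x$. Otherwise, by Proposition
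\ref{known}(a), exactly one of the sheaves $C_i$, $D_j$ fails to be invertible over $x$.
The pairs $(i,j)$ for which $e_{ij}$ is not Cartier at $x$ then form a row $\{i\}\times J$
if $a$ is non-regular, and a column $I\times\{j\}$ if $b$ is non-regular. Unless
$|I|=|J|=1$, no row is a column. Hence $a$ is regular at $x$ if and only if $a'$ is, and
likewise for $b$ and $b'$. If $|I|=|J|=1$, there is at most one point of each of the two
kinds, by the last part of Proposition \ref{known}(a). The same conclusion then holds
after an interchange if necessary.

Inside the intersection of the stable loci, let $\Omega_1$ be the open set where $a$ and
$a'$ are regular, and $\Omega_2$ the open set where $b$ and $b'$ are regular. We have shown
that the complement of $\Omega=\Omega_1\cup\Omega_2$ has codimension at least $3$. Fix
indices $i_0$, $j_0$. The gerbe $[Y^\st/H]$ is trivialized over $\Omega_1$ by $C_{i_0}$ and
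over $\Omega_2$ by $D_{j_0}$, and the two pieces are glued by the line bundle $e_{i_0j_0}$.
The primed gerbe has the same description. So we can identify the two gerbes over
$\Omega$, in such a way that $C_i\cong C_i'$ and $D_j\cong D_j'$ over
$\Omega_1\cap\Omega_2$ for all $i$ and $j$. By reflexivity these isomorphisms extend over
$\Omega$.

Let $B_j=k[t]/(t^r)$ be a local factor of $B$, let $U$ be the corresponding summand of
$W_2$, and put $D=D_j$. Over $\Omega$ we have $\End U=B_j$ and $\Ext^1(U,U)=0$, by
Proposition \ref{coh}. Flatness over $B_j$ gives an exact sequence
$$
0\longrightarrow D\longrightarrow U\stackrel{t}{\longrightarrow}tU\longrightarrow0,
\qquad tU=\ker t^{r-1}.
$$
Thus $\Hom(U,tU)=tB_j$, onto which $\End U$ surjects, and so $\Ext^1(U,D)=0$. The
corresponding summand $U'$ of $W_2'$ is an iterated extension of copies of $D$. Hence the
quotient map $U\to D$ lifts through $U'\to D$. By symmetry, $U'\to D$ lifts through
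$U\to D$. The two composites induce the identity on $D$, so they are units of the local
rings $B_j$ and $B'_j$. Therefore $U\cong U'$. It follows that $W_2\cong W_2'$, and in the
same way $W_1\cong W_1'$. Since $m\ne n$, comparing ranks shows that no interchange took
place. $\Box$

\smallskip

Take sections of the universal bundles over $\Omega$. By Proposition \ref{coh}, the
isomorphism of torsors gives isomorphisms $\alpha\colon A\to A'$ and $\beta\colon B\to B'$,
and it identifies $u'$ with $zu$ for a unit $z$ of $A\otimes B$. By our description of
morphisms to the stable locus, $\varphi$ agrees on $\Omega$ with the map induced by
$(\alpha,\beta,z)$. So they agree everywhere.

Now let $R$ be general. By the case just treated, $\varphi$ preserves the stable loci, and
the two torsors are isomorphic over the closed fibre $V_k^\st$. By \eqref{ad} they are
isomorphic over $V^\st$. The universal bundles have no $H^1$ on $V_k^\st$, so their modules
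of sections over $V^\st$ are flat over $R$ and compatible with reduction to $k$. They are
therefore $R$, $A$, $B$ and $(A\otimes B)u$. We obtain $(\alpha,\beta,z)$ as before. It
induces $\varphi$, because $V^\st$ is schematically dense.

For uniqueness, suppose that $(\alpha,\beta,z)$ induces the identity of $V(A,B)$. Then its
effect on $(\rho_1,\rho_2,u)$ is that of an automorphism $h$ of the torsor $Y^\st$. The
lifts of $h$ to units of $\cEnd W_1\times\cEnd W_2$ form a $\Gm$-torsor on $V^\st$, whose
$m$-th power is trivialized by the determinant. It is trivial, since
$\Pic V_k^\st\subset\Cl V_k$ is torsion-free and $H^1(V_k^\st,\cO)=0$. So $h$ comes from
$A^\times\times B^\times$. These elements commute with $A$ and $B$. Hence $\alpha$ and
$\beta$ are the identity, and $z=1$ in $T$. $\blacksquare$

\section{Recovering the algebras from a family}

We now show that every family of type $(m,n)$ comes locally from our construction.

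\begin{theorem}\label{local}
Assume that $(m,n)\ne(2,4)$.

(i) Over any scheme, every isomorphism $V(A,B)\to V(A',B')$ is induced by a unique
$(\alpha,\beta,z)$.

(ii) Let $\cV\to S$ be flat, proper and finitely presented. The points of $S$ whose
geometric fibre has type $(m,n)$ form an open set. \'Etale locally on that set, $\cV$ is
isomorphic to some $V(A,B)$.
\end{theorem}

{\em Proof:} We begin with infinitesimal deformations.

\begin{lemma}\label{deform}
Let $\cV$ be flat over a test ring $R$, with closed fibre $V_0=V(A_0,B_0)$. Then there are
curvilinear $R$-algebras $A$, $B$ lifting $A_0$, $B_0$, and an isomorphism
$\cV\cong V(A,B)$ lifting the identity.
\end{lemma}

{\em Proof of lemma:} Let $\cV^\st$ be the open subscheme supported on $V_0^\st$. By
\eqref{ad}, the $\oH$-torsor on $V_0^\st$ extends to $\cV^\st$. Consider the four associated
bundles. By the vanishing of $H^1$ in Proposition \ref{coh}, their modules of sections are
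free over $R$, with reductions $k$, $A_0$, $B_0$ and $(A_0\otimes B_0)u_0$. Put
$A=H^0(\cEnd W_1)$ and $B=H^0(\cEnd W_2)$, and lift $u_0$ to a section $u$.

Let $a\in A$ lift a generator of $A_0$. By Nakayama's lemma $1,a,\dots,a^{m-1}$ is a basis
of $A$, so $A=R[t]/(f)$ with $f$ monic. The characteristic polynomial of $a$ in
$\cEnd W_1$ has coefficients in $H^0(\cO)=R$, has degree $m$, and kills $a$. So it equals
$f$, which is the norm condition. The same holds for $B$.

These data define a morphism $\cV^\st\to V(A,B)^\st$. It is the identity on the closed
fibre, and hence an isomorphism by flatness. Since $V_0$ is normal, its structure sheaf is
the direct image of that of $V_0^\st$. By induction on the length of $R$, the same is true
of every flat deformation of $V_0$. So the isomorphism extends to $\cV$. $\Box$

\smallskip

Recall that, for flat proper finitely presented schemes, the functor $\Isom$ is an
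algebraic space locally of finite presentation \cite{artin}. Also, smoothness of a
morphism locally of finite type over a noetherian base can be checked by the lifting
criterion for test rings. (Use \cite[17.14.2]{ega} after a flat local base change which
makes the residue field algebraically closed.)

For (i) we may work over $\Lambda\otimes\Lambda$. By Theorem \ref{isom}, the map
$$
\Isom(A,A')\times\Isom(B,B')\times T\longrightarrow\Isom(V(A,B),V(A',B'))
$$
is bijective on points with values in any test ring. So it is \'etale, radicial and
surjective, and hence an isomorphism.

For (ii) we may assume that $S$ is of finite type over $\Z$. Let $S'$ be the space over $S$
which parametrizes monic polynomials $f$, $g$ together with an isomorphism
$V(\cO[t]/(f),\cO[t]/(g))\cong\cV$. Its image in $S$ is the set in question. We claim that
$S'\to S$ is smooth. Let $R\to R_0$ be a surjection of test rings, and take an $R$-point of
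$S$ which lifts to $S'$ over $R_0$. By Lemma \ref{deform}, $\cV_R\cong V(A,B)$ for some $A$
and $B$. By Theorem \ref{isom}, the given lift amounts to generators of the algebras
$A\otimes R_0$ and $B\otimes R_0$ and an element of $T(R_0)$. All three lift to $R$, which
proves the claim. A smooth morphism is open and has sections \'etale locally on its image,
so (ii) follows. $\blacksquare$

\section{The classification and its consequences}

Putting the pieces together, we arrive at the main result.

\begin{theorem}\label{main}
Let $2\le m<n$ with $(m,n)\ne(2,4)$, and let $S$ be any scheme. The functor
$(A,B,\tau)\mapsto V(A,B,\tau)$ is an equivalence onto the groupoid of families of type
$(m,n)$ over $S$, from the groupoid of the following data:
\begin{enumerate}
\item a curvilinear $\cO_S$-algebra $A$ of rank $m$;
\item a curvilinear $\cO_S$-algebra $B$ of rank $n$;
\item a torsor $\tau$ under $T=(A\otimes B)^\times/A^\times B^\times$.
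\end{enumerate}
In particular $\Aut V(A,B)=T\rtimes(\Aut A\times\Aut B)$ as group schemes. Moreover,
having type $(m,n)$ is an open condition on the fibres of any flat proper finitely
presented morphism.
\end{theorem}

{\em Proof of theorem:} Isomorphisms form \'etale sheaves on both sides, and $\tau$ is
\'etale locally trivial. So the functor is fully faithful by Theorem \ref{local}(i). By
Theorem \ref{local}(ii), a family of type $(m,n)$ comes from a triple over an \'etale cover
of $S$. By full faithfulness, the descent datum of the family gives one on the triple,
which therefore descends to $S$. The last two assertions are contained in Theorem
\ref{local}. $\blacksquare$

\smallskip

Thus the varieties of type $(m,n)$ over $k$ correspond bijectively to pairs consisting of a
partition of $m$ and a partition of $n$. All are degenerations of $V(k^m,k^n)$. They are
exactly the small deformations of the single variety $V(k[t]/(t^m),k[t]/(t^n))$, as one
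sees from the openness statement and by scaling the roots of $f$ and $g$.

For $(m,n)=(2,3)$ we get six surfaces. Here $V=V^\st$, so they are normal rational local
complete intersections with $-K$ ample, and $K^2=6$ by flatness. By \cite{hw} their
singularities are Du Val. Conversely, a Du Val Del Pezzo surface of degree $6$ is the
anticanonical model of the blowup of $\PP^2$ in a curvilinear scheme of length $3$
\cite{demazure}. There are six such schemes up to projective equivalence: one collinear and
one non-collinear for each partition of $3$. So the surfaces of type $(2,3)$ are precisely
the Du Val Del Pezzo surfaces of degree $6$.

\smallskip

We next put the case $m=2$ into Corn's language. A {\em marked Severi-Brauer scheme} is a
Severi-Brauer scheme $X$ of relative dimension $n-1$ with a closed subscheme $P=\Spec E$,
where $E$ is curvilinear of rank $n$ and no geometric fibre of $P$ lies in a hyperplane.

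\'Etale locally, $X$ is the space of lines in a bundle $U$, and restriction identifies
$U^\vee$ with $H^0(P,\cO(1))$. So $U$ is an invertible $E$-module. It follows that all pairs
with a given $E$ are locally isomorphic, and that the automorphisms fixing $P$ form the
group $E^\times/\Gm$. This group acts simply transitively on the open set
$X^\times\subset X$ of lines spanned by generators of $U$. Hence
$(X,P)\mapsto(E,X^\times)$ is an equivalence with pairs consisting of $E$ and an
$E^\times/\Gm$-torsor. Let $(X,P)^\op$ be the pair given by the inverse torsor. It has the
opposite Brauer class, and for reduced $P$ inversion is the standard Cremona
transformation.

\begin{corollary}\label{sb}
Let $n\ge3$ and $n\ne4$. Over any scheme $S$, the families of type $(2,n)$ whose quadratic
algebra is \'etale are equivalent to the following data:
\begin{enumerate}
\item an \'etale quadratic algebra $L$, with involution $\sigma$;
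\item a marked Severi-Brauer scheme $(X,P)$ of relative dimension $n-1$ over $L$;
\item an isomorphism $\iota\colon{}^\sigma(X,P)\to(X,P)^\op$ such that
$\iota^\op\circ{}^\sigma\iota={\rm id}$.
\end{enumerate}
Over $L$, the family and $X$ share the fibrewise dense open subscheme $X^\times$.
\end{corollary}

{\em Proof:} Since $L\otimes L=L\times L$, the map $(x,y)\mapsto x/y$ identifies $T_L$ with
$B_L^\times/\Gm$. Under it, the descent datum of $T$ is the natural one followed by
inversion. So (2) and (3) say that $(B_L,\tau_L)$ is given together with a descent datum to
$S$. Now apply Theorem \ref{main}. $\blacksquare$

\smallskip

Over a field the torsor can be made explicit. The \'etale case of part (a) below, with
$m=2$, corresponds to the descriptions in \cite{blunk} and \cite{singh}.

\begin{corollary}\label{brauer}
Let $K$ be any field.

(a) If $\gcd(m,n)=1$, the $K$-varieties which have type $(m,n)$ over $\overline K$ are
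classified by curvilinear algebras $A$, $B$ and an element of
$$
\{(\xi,\eta)\in\Br A\times\Br B:\ \xi=\eta\text{ in }\Br(A\otimes B)\}\,/\,\Br K,
$$
taken up to isomorphisms of $A$ and of $B$.

(b) If $m=2$ and $A=L$ is \'etale, then for every $n$ there is an exact sequence
$$
0\to B^\times/K^\times N(L\otimes B)^\times\to H^1(K,T)\to\Br L
\xrightarrow{({\rm cor},\,{\rm res})}\Br K\times\Br(L\otimes B),
$$
where $N$ is the norm to $B$, and a torsor maps to the Brauer class of $X$.
\end{corollary}

{\em Proof:} (a) The sequence $1\to G\to(A\otimes B)^\times\to T\to1$ identifies $H^1(K,T)$
with the kernel of $H^2(K,G)\to\Br(A\otimes B)$. If $pm+qn=1$, then $N(x)^pN(y)^q$ is a
retraction of $\Gm\to A^\times\times B^\times$. So $H^2(K,G)=(\Br A\times\Br B)/\Br K$.

(b) The map $x\mapsto x/\sigma x$ identifies $L^\times/\Gm$ with the norm one torus $T_1$ of
$L$. We get an exact sequence $1\to T_1\to R_{B/K}T_1\to T\to1$. Now
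$H^1(B,T_1)=B^\times/N(L\otimes B)^\times$, and $H^2(B,T_1)$ is the kernel of corestriction
on $\Br(L\otimes B)$. The same holds with $K$ in place of $B$, and the long exact sequence
gives the result. Over $L$ our sequence of groups becomes
$1\to\Gm\to B_L^\times\to T_L\to1$, whose boundary map gives the class of $X$.
$\blacksquare$

\smallskip

Part (b) shows that $\iota$ must be kept as part of the data, even for smooth surfaces.
For $K={\mathbb R}$, $L={\mathbb C}$ and $B={\mathbb R}^3$, the first group has order $4$.
The trivial torsor and a nontrivial one give non-isomorphic real surfaces, although both
give $\PP^2_{\mathbb C}$ with three non-collinear points. The isomorphism criterion in
\cite[Theorem 5.1]{corn} needs this amendment. The missing information is carried by the
unitary involution in \cite{ckm} and by the quaternion algebra in \cite{blunk}.

The exclusion of $(2,4)$ is necessary. The variety $V(k^2,k^4)$ is the toric variety of
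the octahedron, namely $x_1y_1=x_2y_2=x_3y_3$ in $\PP^5$. The equations
$$
x_1y_1-x_2y_2=\epsilon x_3^2,\qquad x_1y_1=x_3y_3
$$
define a flat deformation over $k[\epsilon]/(\epsilon^2)$ which is nontrivial at a node. It
comes from no triple, because \'etale algebras are rigid. Openness fails too: over
$\mathbb C$ this variety deforms to smooth intersections of two quadrics, which have finite
automorphism groups. Over a perfect field, however, the classifications in Theorem
\ref{main} and Corollary \ref{sb} remain true for $(2,4)$, by Theorem \ref{isom} and Galois
descent.

Finally, in dimension greater than $2$ we have not determined whether every Gorenstein Fano
degeneration of $V(k^m,k^n)$ with canonical singularities has type $(m,n)$.

\end{document}
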